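\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{algo}[theo]{Algorithm}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{hyp}[theo]{Assumption}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\Pre}{\mathcal{P}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1:}}

\begin{document}

\title{Exactly unbiased splitting algorithms for deterministic dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
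\begin{abstract}
Splitting algorithms rely on randomness to separate a copy of a trajectory from its parent. For deterministic models, it is customary to add noise, which changes the probability to be estimated. We remove this error exactly, by projecting each perturbed trajectory onto a true one and weighting it by a Jacobian. The resulting estimator is unbiased for every $C^2$ dynamics, every event and every noise amplitude. We then bound its cost in terms of a shadowing condition number. In fixed dimension, without any hyperbolicity or mixing assumption, the part of a rare event carried by trajectories with condition number at most $N$ is computed at a cost polynomial in $N$ and in the time horizon. A polynomial dependence on $N$ is necessary. For Anosov maps, tail probabilities of time averages and survival probabilities near chaotic saddles are computed with relative error $\delta$ in $O(\log^2(1/p)/\delta^2)$ splitting steps, as in the idealized setting of exact resampling.
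\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $Y=(Y_0,\ldots,Y_T)$ be a trajectory of a deterministic dynamical system on the torus $\TT^d=\R^d/\mathbb{Z}^d$,
$$Y_{t+1}=f_t(Y_t),$$
where only the initial condition $Y_0$ is random. The quantity to be computed is
\begin{equation}\label{eq:p}
p=\E[F(Y)],
\end{equation}
where $F\geq0$ is bounded and measurable, and is typically the indicator function of a rare event. We take $Y_0$ uniformly distributed, since a bounded initial density can be included in $F$. Heat waves in a climate model and long chaotic transients are problems of this kind.

Direct simulation of an event needs about $1/(\delta^2p)$ trajectories to reach a relative error $\delta$. Splitting algorithms do better by duplicating promising trajectories and discarding the others. Br\'ehier, Leli\`evre and Rousset \cite{BLR} analyzed the Adaptive Multilevel Splitting (AMS) algorithm of \cite{CG} in an idealized setting, where the conditional law above any level can be sampled exactly. They proved that the estimator is unbiased, and that the number of resampling steps needed is asymptotically
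\begin{equation}\label{eq:ideal}
\frac{(\log p)^2-\log p}{\delta^2}.
\end{equation}

For a deterministic dynamics this resampling is not available, because a copy never leaves its parent. The usual remedy is to add small random perturbations \cite{TK,WB,RWB}. If they are very small, copies separate too slowly. If they are large, the algorithm simulates another model. In practice the amplitude is tuned by hand, and the bias is checked empirically; see the review \cite{AFW}. Such checks are delicate, since the selection favors any effect of the noise which helps the rare event to occur.

We show that this compromise can be avoided. We make a single standing assumption.
\begin{hyp}\label{hyp:C2}
The maps $f_t:\TT^d\to\TT^d$ are of class $C^2$, with $\|Df_t\|\leq b$ and $\|D^2f_t\|\leq b$ for some $b\geq1$.
\end{hyp}
The splitting is run on perturbed trajectories $x$. Each of them is then moved onto a true trajectory $\Sh x$, called its shadow, and receives an explicit weight $J(x)$.

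There are three main results. First, the estimator $\hat p$ obtained in this way satisfies (see Theorem~\ref{th:unbiased} and Corollary~\ref{cor:AMS})
\begin{equation}
\boxed{\E[\hat p]=p}
\end{equation}
for every dynamics, every $F$ and every perturbation amplitude. This includes the AMS algorithm with any number of replicas and any continuous reaction coordinate.

Second, the cost is governed by a condition number $\kappa(y)$, which measures how far one may have to move to turn a perturbation of the trajectory $y$ into a true trajectory. Consider an event defined by constraints at each time. The contribution of the trajectories with $\kappa\leq N$ can be computed at a cost (see Theorem~\ref{th:general})
\begin{equation}\label{eq:intro2}
\boxed{\frac{T^2}{\delta^2}\left(\frac{C N^2T}{r}\right)^{d(d+3)/2},}
\end{equation}
where $C$ depends on $d$ and $b$. The error is $\delta$ times the probability of the same event with the constraints relaxed by a distance $r$, and $N$ replaced with $2N$. The bound does not depend on how rare the event is. It needs no hyperbolicity, no mixing and no reaction coordinate. Conversely, every algorithm needs of order $N^{(d-1)/2}$ evaluations of the dynamics in the worst case (Proposition~\ref{propo:lower}).

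Third, assume that $\kappa$ is bounded, which is the case for uniformly hyperbolic systems. The perturbations can then have a fixed amplitude, and $O(T/\delta^2)$ replicas are enough given a good reaction coordinate (Theorem~\ref{th:uniform}). For tail probabilities of time averages and for chaotic saddles of Anosov maps, this reaction coordinate is explicit, and the cost is (see Corollary~\ref{cor:anosov})
\begin{equation}
\boxed{C\,\frac{(\log p)^2}{\delta^2},}
\end{equation}
which has the same order as \eqref{eq:ideal}.

These results have three limitations. The algorithm uses derivatives of the dynamics, and we assume that the differential equation defining the shadow is solved exactly. The cost estimates are bounds in probability, and they concern a version of the algorithm with one selection per time step. Their constants are at least exponential in the dimension. By contrast, the unbiasedness holds in any dimension, and our bound on the weight $J$ is linear in $d$ on the logarithmic scale (Proposition~\ref{propo:size}).

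We turn to earlier work. Beyond the idealized setting, AMS is known to be unbiased for Markov chains \cite{BGGLR}, and asymptotically normal for diffusions \cite{CDGR}. Applied to a perturbed dynamics, such results describe the perturbed model. For hyperbolic systems, Kifer \cite{Ki} proved that exponential decay rates are stable in the limit of vanishing noise; this does not control the relative error on $p$. The best time at which to perturb is studied for one-dimensional maps in \cite{Fi}. Markov chain methods on the initial condition \cite{BDC,LLA} leave the exact law invariant, but we know of no cost bound for them. To our knowledge, neither an exact correction of the perturbations nor the cost bounds above have been obtained before.

Several ingredients are borrowed. The least squares projection onto true trajectories is used in \cite{FS,WHB}, and condition numbers of this type appear in finite-time shadowing theorems \cite{SY,CKP}. Shadows are known not to be distributed like typical trajectories \cite{CW,Ni}, and the weight $J$ corrects exactly this discrepancy. Reweighting by the Jacobian of a flow is a device from free energy computations \cite{VJ,LRS}. The selection step is that of weighted ensemble and genealogical methods \cite{HK,Ar,DG}. The new arguments are the following:
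\begin{enumerate}[(i)]
\item the shadowing flow is a global change of variables, whose Jacobian is controlled by $\kappa$;
\item the constraint $\kappa\leq N$ involves the whole trajectory, but a matrix recursion makes it Markovian, and this can be used for stratification;
\item if $\kappa$ is bounded, the weight $J$ is almost multiplicative under concatenation of trajectories.
\end{enumerate}

Section~\ref{sec:algo} describes the algorithm, and Section~\ref{sec:unbiased} proves that it is unbiased. The error and cost estimates are stated in Section~\ref{sec:results} and proved in Section~\ref{sec:proofs}.

\section{The splitting algorithm with shadowing}\label{sec:algo}

\subsection{Perturbed trajectories and their shadows}

A path is an element $x=(x_0,\ldots,x_T)$ of $\Omega=(\TT^d)^{T+1}$. It is an \emph{orbit} if $x_{t+1}=f_t(x_t)$ for all $t$. For $\epsilon<1/2$, it is an \emph{$\epsilon$-pseudo-orbit} if $x_{t+1}=f_t(x_t)+u_t$ with $|u_t|\leq\epsilon$; the vectors $u_t\in\R^d$ are its defects. The \emph{perturbed chain} $X$ is the random $\epsilon$-pseudo-orbit such that $X_0$ is uniform on $\TT^d$, the defects are uniform in the ball of radius $\epsilon$, and all these variables are independent. For a sequence of vectors $v$, we write $|v|_1$, $|v|_2$, $|v|_\infty$ for the corresponding norms of $(|v_t|)_t$. Integrals over orbits are integrals with respect to the initial condition.

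Set $A_t=Df_t(x_t)$. The derivative of the map $x\mapsto(x_{t+1}-f_t(x_t))_{0\leq t<T}$ is
$$L(x):(\R^d)^{T+1}\to(\R^d)^T,\qquad (Lv)_t=v_{t+1}-A_tv_t.$$
This operator is onto, and its kernel has dimension $d$. Hence $H=LL^\top$ is positive definite. It is block tridiagonal, with
\begin{equation}\label{eq:H}
H_{t,t}=I+A_tA_t^\top,\qquad H_{t+1,t}=-A_{t+1}.
\end{equation}
The right inverse of $L$ with the smallest norm is $L^+=L^\top H^{-1}$, and $\Pi=I-L^+L$ is the orthogonal projection onto $\ker L$.

\begin{defi}
The \emph{condition number} of a path is $\kappa(x)=\|L^+(x)\|=\|H(x)^{-1}\|^{1/2}$.
\end{defi}
Since $1/\kappa$ is the smallest singular value of $L$, we have
\begin{equation}\label{eq:lipk}
|1/\kappa(x)-1/\kappa(x')|\leq b\,|x-x'|_\infty.
\end{equation}

For $u\in(\R^d)^T$, the vector field $Z_u=-L^+u$ is of class $C^1$ on the compact manifold $\Omega$. Let $(\Phi_u^s)_{s\in\R}$ be its flow. Since $LZ_u=-u$, the defects change at the constant velocity $-u$ along this flow.

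\begin{defi}
Let $x$ be a pseudo-orbit with defects $u$. Its \emph{shadow} is the orbit $\Sh x=\Phi^1_u(x)$, and its \emph{weight} is
$$J(x)=\exp\left(\int_0^1\operatorname{div}Z_u(\Phi^s_ux)\,ds\right).$$
\end{defi}
No assumption is needed for the shadow to exist, but in general it need not be close to $x$. All these definitions also apply to a portion $x_{s:t}=(x_s,\ldots,x_t)$ of a path. For a single point, $\Sh$ is the identity and $J=1$.

\subsection{Description of the algorithm}

The parameters are the amplitude $\epsilon$, an integer $n$, and, for each $t<T$, two objects defined on the paths $x_{0:t}$: a bounded measurable function $W_t\geq0$, called the \emph{guide}, and a finite measurable partition into \emph{bins}. The guide plays the role of the reaction coordinate.

\begin{algo}\label{algo}
~

\noindent{\bf Initialization:} Divide $\TT^d$ into at most $(C_d/\epsilon)^d$ cells of diameter at most $\epsilon$. In each cell $B$, draw $n$ independent uniform points, each with mass $\vol(B)/n$.

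\noindent{\bf Iterations (on $t=0,\ldots,T-1$):} The population consists of paths $X^i_{0:t}$ with masses $w_i$. For each bin $B$, let $m_B$ be the sum of $w_iW_t(X^i_{0:t})$ over the replicas in $B$. If $m_B>0$, repeat $n$ times, independently:
\begin{itemize}
\item choose a replica $i$ in $B$ with probability $w_iW_t(X^i_{0:t})/m_B$;
\item extend a copy of it by one step of the perturbed chain;
\item give this copy the mass $m_B/(nW_t(X^i_{0:t}))$.
\end{itemize}
The copies form the next population.

\noindent{\bf End of the algorithm:} Return
\begin{equation}\label{eq:estimator}
\hat p=\sum_iw_i\,G(X^i),\qquad\text{where }G(x)=J(x)F(\Sh x).
\end{equation}
\end{algo}

Multiplying $W_t$ by a positive constant does not change the algorithm. We denote by $\Gamma_t=\sum_iw_i\delta_{X^i_{0:t}}$ the population at time $t$, so that $\hat p=\Gamma_T(G)$.

\subsection{About the condition number}\label{sec:kappa}

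Consider an orbit along which there are projections $P_t$ such that $P_{t+1}A_t=A_tP_t$ and $A_t$ maps $\ker P_t$ bijectively onto $\ker P_{t+1}$. Let $\mathcal{A}(t,s)$ be the linearized dynamics from time $s$ to time $t$, defined on $\ker P_s$ if $t<s$. Suppose that $\|\mathcal{A}(t,s)P_s\|\leq\gamma_{t-s}$ for $t\geq s$, and $\|\mathcal{A}(t,s)(I-P_s)\|\leq\gamma_{s-t}$ for $t<s$. Then
$$v_t=\sum_{s<t}\mathcal{A}(t,s+1)P_{s+1}u_s-\sum_{s\geq t}\mathcal{A}(t,s+1)(I-P_{s+1})u_s$$
solves $Lv=u$. By Young's inequality,
\begin{equation}\label{eq:young}
\kappa\leq2\sum_{k=0}^T\gamma_k.
\end{equation}
Thus $\kappa$ is bounded, uniformly in $T$, for Anosov and expanding maps. It is polynomial in $T$ if there are, in addition, neutral directions with polynomial growth. For nonuniformly hyperbolic systems, it is polynomial in $T$ along every orbit on which $\gamma_k\leq T^C\theta^k$ with $\theta<1$. In all cases, the choice $P_t=I$ gives $\kappa\leq2(T+1)b^T$.

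\section{The estimator is unbiased}\label{sec:unbiased}

\subsection{An exact change of variables}

\begin{theo}\label{th:unbiased}
Fix the defects $u$, and let $x$ be the pseudo-orbit with these defects and initial condition $x_0$. For every measurable $F\geq0$,
\begin{equation}\label{eq:change}
\int_{\TT^d}J(x)F(\Sh x)\,dx_0=\E[F(Y)].
\end{equation}
In particular $\E[G(X)]=p$. This remains true for any law of the defects, provided they are independent of $X_0$.
\end{theo}

\pf{Theorem \ref{th:unbiased}}
Use the coordinates $(x_0,\omega)\in\TT^d\times(\TT^d)^T$ on $\Omega$, where $\omega_t=x_{t+1}-f_t(x_t)$. This change of coordinates is a $C^1$ diffeomorphism. It is triangular with unit diagonal, so it preserves volume. In these coordinates,
$$\Phi^1_u(x_0,\omega)=(\Psi(x_0,\omega),\omega-u)$$
for some $C^1$ map $\Psi$. The diffeomorphism $\Phi^1_u$ maps the set $\{\omega=u\}$ onto the set $\{\omega=0\}$ of orbits. Hence $\Psi(\cdot,u)$ is a diffeomorphism of $\TT^d$, and it sends $x_0$ to the initial condition of $\Sh x$.

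The derivative of $\Phi^1_u$ is block triangular, so its determinant equals $\det\partial_{x_0}\Psi$. By Liouville's formula, this determinant is $J(x)$. The change of variables $y_0=\Psi(x_0,u)$ gives \eqref{eq:change}. It remains to average over $u$. \qed

\begin{cor}\label{cor:AMS}
The estimator \eqref{eq:estimator} satisfies $\E[\hat p]=p$ in each of the following cases.
\begin{enumerate}[(i)]
\item The weighted paths are produced by the AMS algorithm of \cite{BGGLR} for the Markov chain $(t,X_t)$ stopped at time $T$, with any number $n$ of replicas, any $k<n$, and any continuous reaction coordinate.
\item They are produced by Algorithm \ref{algo}, and almost surely $G(X)=0$ if one of the numbers $W_t(X_{0:t})$ vanishes.
\end{enumerate}
\end{cor}

\pf{Corollary \ref{cor:AMS}}
The function $G$ is bounded on the $\epsilon$-pseudo-orbits, since $J$ is continuous. The main theorem of \cite{BGGLR} states that the weighted sum of any bounded path functional over the final and the discarded replicas is an unbiased estimator of its expectation. This gives (i). For (ii), set
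\begin{equation}\label{eq:h}
h_t(x_{0:t})=\E[G(X)\mid X_{0:t}=x_{0:t}].
\end{equation}
Given the past of the algorithm, the expectation of $\Gamma_{t+1}(h_{t+1})$ is $\Gamma_t(h_t\one_{W_t>0})=\Gamma_t(h_t)$. Thus $\Gamma_t(h_t)$ is a martingale, with mean $\E[G(X)]=p$ and final value $\hat p$. \qed

\subsection{Size of the correction}

Let $D=(\det H)^{1/2}$. We write $L'[v]$ for the derivative of $L$ in the direction $v$, so that $(L'[v]w)_t=-D^2f_t(x_t)[v_t,w_t]$.

\begin{lemme}\label{lem:div}
At every point of $\Omega$ and for every $v$, we have $|v\cdot\nabla\log D|\leq db\kappa\sum_{t<T}|v_t|$. Moreover,
$$\operatorname{div}Z_u=-Z_u\cdot\nabla\log D+R,\qquad\text{with }|R|\leq db\,|H^{-1}u|_\infty.$$
\end{lemme}

\pf{Lemma \ref{lem:div}}
We have $v\cdot\nabla\log D=\tr(L^+L'[v])$. The operator $L'[v]$ is block diagonal, with trace norm at most $db\sum_{t<T}|v_t|$. This gives the first claim.

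The derivative of $L^+$ in the direction $w$ is $-L^+L'[w]L^++\Pi L'[w]^\top H^{-1}$. By the symmetry $L'[w]v=L'[v]w$, the derivative of $Z_u$ is therefore the linear map
$$w\mapsto-L^+L'[Z_u]w-\Pi L'[w]^\top H^{-1}u.$$
The first term has trace $-Z_u\cdot\nabla\log D$. The second one is the product of $\Pi$, which has rank $d$, with an operator of norm at most $b|H^{-1}u|_\infty$. \qed

\begin{propo}\label{propo:size}
Let $N\geq1$ and $\eta=8dbN^2T\epsilon\leq1$. Let $x$ be an $\epsilon$-pseudo-orbit such that $\kappa(x)\leq N$ or $\kappa(\Sh x)\leq N$. Then
$$|\Sh x-x|_2\leq\frac{\eta}{4bN\sqrt T},\qquad\left|\frac1{\kappa(\Sh x)}-\frac1{\kappa(x)}\right|\leq\frac\eta{4N},\qquad|\log J(x)|\leq\eta.$$
\end{propo}

\pf{Proposition \ref{propo:size}}
Follow the curve $(\Phi^s_ux)_{0\leq s\leq1}$ from an endpoint where $\kappa\leq N$. As long as $\kappa\leq2N$, its speed is at most $2N\epsilon\sqrt T\leq\eta/(4bN\sqrt T)$. By \eqref{eq:lipk}, $1/\kappa$ changes by at most $\eta/(4N)$, so $\kappa$ never reaches $2N$. This proves the first two bounds. Along the curve, Lemma~\ref{lem:div} gives $|\operatorname{div}Z_u|\leq db\kappa^2\epsilon(T+\sqrt T)\leq\eta$. \qed

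\begin{rem}
This also bounds the relative bias of the uncorrected algorithm. Suppose that all orbits satisfy $\kappa\leq N$, and that $F(y)=\exp\sum_t\varphi_t(y_t)$ with $\ell$-Lipschitz functions $\varphi_t$. Since $|\Sh x-x|_1\leq\eta$, we get $|\log(\E[F(X)]/p)|\leq(1+\ell)\eta$, however small $p$ is.
\end{rem}

\section{Error and computational cost: results}\label{sec:results}

\subsection{Definition of the cost}

We define the cost as the total number of replicas created by Algorithm~\ref{algo}. Each of them requires one step of the perturbed chain and one evaluation of the guide. This is the analogue of the number of conditional samples, which is counted in \eqref{eq:ideal}.

In Section~\ref{sec:general}, the guide only involves $Df_t$, and shadows are computed once, at the end. In Section~\ref{sec:uniform}, each evaluation of the guide involves one shadow. Since $H$ is block tridiagonal, the work needed to evaluate $Z_u$ is linear in the length of the path.

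\subsection{Arbitrary dynamics}\label{sec:general}

Here we consider functionals
$$F(y)=\prod_{t=0}^Tg_t(y_t),$$
with arbitrary measurable functions $g_t:\TT^d\to[0,1]$. This covers survival in a set, terminal events and exponential weights. The event of reaching one set before another is a disjoint union of at most $T+1$ such events. Let $g_t^r(x)=\sup_{|x'-x|<r}g_t(x')$, and define
$$p_N=\E\left[F(Y)\one_{\kappa(Y)\leq N}\right],\qquad p_{N,r}=\E\Big[\prod_{t=0}^Tg^r_t(Y_t)\,\one_{\kappa(Y)\leq2N}\Big].$$

\begin{theo}\label{th:general}
Let $N\geq1$ and $r,\delta\in(0,1]$. There is an explicit choice of the parameters of Algorithm~\ref{algo}, applied to $F\one_{\kappa\leq N}$, such that
$$\E[\hat p]=p_N,\qquad\PP\big(|\hat p-p_N|>\delta\,p_{N,r}\big)\leq\frac14,$$
and such that the cost is at most
$$\frac{T^2}{\delta^2}\left(\frac{C_d\,b^7N^2T}{r}\right)^{d(d+3)/2}.$$
\end{theo}

As usual, the median of independent runs makes the failure probability exponentially small. The error is a relative error on $p$ as soon as the orbits with $\kappa>N$ carry at most a fraction $\delta$ of $p$, and $p_{N,r}$ is comparable to $p$. The second condition is mild:
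\begin{itemize}
\item If the functions $\log g_t$ are $\ell$-Lipschitz, then $p_{N,r}\leq e\,p$ for $r\leq1/(\ell(T+1))$.
\item Let $g_t=\one_{\xi_t>a}$ with $1$-Lipschitz functions $\xi_t$, and write $p=p(a)$. Then $p_{N,r}\leq p(a-r)$. By monotonicity, $\int_{-\infty}^{a_1}\log\frac{p(a-r)}{p(a)}\,da\leq r\log(1/p(a_1))$. Hence $p_{N,r}\leq e\,p$ for all levels $a\leq a_1$ outside a set of measure $r\log(1/p(a_1))$.
\end{itemize}

\begin{rem}
If a small bias is acceptable, no shadow is needed. Replace $G(x)$ with $F(x)\one_{\kappa(x)<4N/3}$. The proof gives the same error bound around the new mean, up to a constant factor in the cost. By Proposition~\ref{propo:size}, this mean is at most $e^rp_{N,r}$. It is at least $e^{-r}$ times the analogue of $p_N$ in which each $g_t$ is replaced with its infimum on balls of radius $r$. The algorithm then uses one evaluation of $f_t$ and $Df_t$ per replica.
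\end{rem}

The dependence on $N$ cannot be removed, and the exponent has to grow with the dimension.

\begin{propo}\label{propo:lower}
Let $d\geq2$. There are constants $b,\delta,c>0$, depending only on $d$, with the following property for all large $T$ and $N=2^T/c$. Consider a randomized algorithm which accesses the maps $f_t$ only through evaluations of these maps and their derivatives. Suppose that it achieves the error bound of Theorem~\ref{th:general}, with $r=1/8$, for all dynamics which satisfy Assumption~\ref{hyp:C2} and whose orbits all satisfy $\kappa\leq N$. Then it needs at least $cN^{(d-1)/2}$ evaluations in the worst case.
\end{propo}

\subsection{Uniformly conditioned dynamics}\label{sec:uniform}

We return to a general bounded $F\geq0$ with $p>0$, and we assume the following.

\begin{hyp}\label{hyp:unif}
Every orbit, on every time interval included in $[0,T]$, satisfies $\kappa\leq N$, where $N\geq1$.
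\end{hyp}

Fix a resolution $r>0$. Given an orbit $y$ on $[0,t]$ and an orbit $w$ on $[t+2,T]$, set
$$F_t(y,w)=\sup\big\{F(z):\ z\text{ is an orbit},\ |z_s-y_s|<r\text{ for }s\leq t,\ |z_s-w_s|<r\text{ for }s\geq t+2\big\},$$
with $\sup\emptyset=0$. This function is lower semicontinuous. We call
$$q_t(y)=\int_{\TT^d}F_t(y,w)\,dw_{t+2}$$
the \emph{coarse committor}; for $t=T-1$ there is no $w$ and no integral. For an event, $q_t(y)$ is the probability that a uniformly chosen future, glued to the past $y$ at resolution $r$, can realize the event.

\begin{theo}\label{th:uniform}
Under Assumption~\ref{hyp:unif}, there are $c,C>0$, depending only on $d$, $b$ and $N$, such that the following holds for $r\leq c$, $\epsilon\leq cr$ and $\delta\leq1$.
\begin{enumerate}[(i)]
\item Let $V_t\geq q_t$ be bounded measurable functions of the orbits on $[0,t]$. Run Algorithm~\ref{algo} with a single bin and with $W_t(x_{0:t})=J(x_{0:t})V_t(\Sh x_{0:t})$. Then $\E[\hat p]=p$, and
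$$\PP\big(|\hat p-p|>\delta p\big)\leq\frac{C\epsilon^{-d}}{n\delta^2}\sum_{t=0}^{T-1}\frac{\E[V_t(Y_{0:t})]}{p}.$$
\item For all $t$, we have $\E[q_t(Y_{0:t})]\leq C\bar p$, where $\bar p=\E\big[\sup\{F(z):z\text{ is an orbit},\ |z-Y|_\infty<Cr\}\big]$.
\end{enumerate}
\end{theo}

The amplitude $\epsilon$ depends neither on $T$ nor on $\delta$. Thus, for every event such that $\bar p$ is comparable to $p$, there is a guide for which $O(T/\delta^2)$ replicas are enough. The guide only has to be known at the fixed resolution $r$, and up to bounded factors.

\begin{rem}
This includes sudden events, such as $\{|Y_{t_0}-z|<\varrho\}$ with a very small $\varrho$. For a volume preserving Anosov map and small $r$, two orbits which stay $Cr$-close on $[0,T]$ are $\varrho$-close at time $t_0$, provided $t_0$ and $T-t_0$ exceed a multiple of $\log(1/\varrho)$. Then $\bar p\leq2^dp$. The selection continues after the time of the event, and the later steps refine the position of the shadow at time $t_0$.
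\end{rem}

We finally give two cases where the guide is explicit. Let $f_t=f$ be a topologically mixing $C^2$ Anosov diffeomorphism of $\TT^d$. By \eqref{eq:young}, Assumption~\ref{hyp:unif} holds with $N$ independent of $T$. We write $S_t\varphi(y)=\sum_{s<t}\varphi(y_s)$, and $J^u$ for the Jacobian of $f$ in the unstable direction.

\begin{cor}\label{cor:anosov}
Consider one of the following problems.
\begin{enumerate}[(a)]
\item Let $\varphi$ be Lipschitz and not cohomologous to a constant. Let $\vartheta>0$, and let $a$ be the mean of $\varphi$ under the equilibrium state of $\vartheta\varphi-\log J^u$. Set $p=\PP(S_T\varphi(Y)\geq aT)$ and $V_t=\exp(\vartheta S_t\varphi)$.
\item Let $\Lambda\neq\TT^d$ be a topologically mixing basic set, and let $U\supset\Lambda$ be open with $\bigcap_{t\in\mathbb{Z}}f^t(\overline U)=\Lambda$. Set $p=\PP(Y_t\in U\text{ for all }t\leq T)$. Let $V_t$ be the indicator that the orbit stays in the $r$-neighborhood of $U$ up to time $t$.
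\end{enumerate}
Fix $r$ and then $\epsilon$ small enough, and use the guide $W_t=J\cdot(V_t\circ\Sh)$ with a single bin. There is $C$ such that, for all large $T$, all $n$ and all $\delta\leq1$,
$$\E[\hat p]=p,\qquad\PP\big(|\hat p-p|>\delta p\big)\leq\frac{C\log(1/p)}{n\delta^2},$$
and the cost is at most $Cn\log(1/p)$.
\end{cor}

\section{Proof of the error and cost estimates}\label{sec:proofs}

Both theorems follow from one martingale inequality, once we bound the conditional expectations $h_t$ defined in \eqref{eq:h}.

\subsection{A general error bound}

\begin{lemme}\label{lem:mart}
Suppose that a finite constant $c_B$ is attached to each initial cell and to each bin $B$, so that $h_0\leq c_B$ on the cell $B$, and
\begin{equation}\label{eq:dom}
h_{t+1}(x_{0:t+1})\leq c_B\,W_t(x_{0:t})
\end{equation}
for all $\epsilon$-pseudo-orbits with $x_{0:t}$ in the bin $B$. Set
$$Q_{-1}=\sum_B\vol(B)c_B,\qquad Q_t=\sum_Bc_B\,\E\big[(W_t\one_B)(X_{0:t})\big].$$
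Then $\hat p$ is an unbiased estimator of $p=\E[G(X)]$, and for every $\Delta>0$,
$$\PP(|\hat p-p|>\Delta)\leq\frac{p+\Delta}{n\Delta^2}\sum_{t=-1}^{T-1}Q_t.$$
\end{lemme}

\pf{Lemma \ref{lem:mart}}
By \eqref{eq:dom}, $h_t$ vanishes where $W_t$ does. As in Corollary~\ref{cor:AMS}, $M_t=\Gamma_t(h_t)$ is then a martingale, with $M_{-1}:=p$ and $M_T=\hat p$.

Given the past, the contribution of a bin $B$ to $M_{t+1}$ is the average of $n$ independent variables with values in $[0,m_Bc_B]$ and mean $\Gamma_t(h_t\one_B)\leq M_t$. Therefore the conditional variance of $M_{t+1}$ is at most
$$\frac{M_t}{n}\sum_Bm_Bc_B.$$
The expectation of the last sum is at most $Q_t$, because $\E[\Gamma_t(\psi)]\leq\E[\psi(X_{0:t})]$ for every $\psi\geq0$. In the same way, $M_0$ has variance at most $pQ_{-1}/n$.

Let $\tau$ be the first time at which $|M_t-p|>\Delta$. Before $\tau$ we have $M_t\leq p+\Delta$. Hence
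$$\Delta^2\,\PP(\tau\leq T)\leq\E[(M_{\tau\wedge T}-p)^2]\leq\frac{p+\Delta}{n}\sum_tQ_t,$$
which proves the lemma. \qed

\subsection{Arbitrary dynamics}

\pf{Theorem \ref{th:general}}
We use the order $\succ$ on symmetric matrices, and we set
$$\epsilon=\frac{r}{100\,db^3N^2T},\qquad\sigma=\frac3{4N}.$$

\emph{Step 1: the guide and the bins.} Call $x_{0:t}$ \emph{admissible} if the submatrix of $H-\sigma^2I$ with block indices $0,\ldots,t$ is positive definite. By \eqref{eq:H}, this submatrix depends only on $x_{0:t}$. Let $\Sigma_t$ be the Schur complement obtained from it by eliminating the blocks $0,\ldots,t-1$. It is computed along the path by
$$\Sigma_0=(1-\sigma^2)I+A_0A_0^\top,\qquad\Sigma_{t+1}=(1-\sigma^2)I+A_{t+1}(I-\Sigma_t^{-1})A_{t+1}^\top.$$
A path is admissible if and only if $\Sigma_0,\ldots,\Sigma_t$ are positive definite, and then $0\prec\Sigma_t\preceq(1+b^2)I$. Define
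$$W_t(x_{0:t})=\one_{x_{0:t}\text{ admissible}}\prod_{s\leq t}g_s^{r/4}(x_s).$$
We divide $\TT^d$ and the set of possible values of $\Sigma_t$ into cells of diameter at most $\epsilon$, using the operator norm for matrices. Two admissible paths belong to the same bin if their pairs $(x_t,\Sigma_t)$ lie in the same cells. The other paths form one more bin, for which $c_B=0$. There are at most $(C_db^2/\epsilon)^{d(d+3)/2}$ bins.

\emph{Step 2: an upper bound on $G$.} Here $G(x)=J(x)F(\Sh x)\one_{\kappa(\Sh x)\leq N}$. If $\kappa(\Sh x)\leq N$, Proposition~\ref{propo:size} applies with $\eta<r$. It gives $J(x)\leq e$, $1/\kappa(x)>\sigma$ and $|\Sh x-x|_\infty<r/4$. Hence
$$G(x)\leq e\,\one_{H(x)\succ\sigma^2I}\prod_{s=0}^Tg_s^{r/4}(x_s).$$
Thus \eqref{eq:dom} holds with
\begin{equation}\label{eq:cB}
c_B=e\,\sup_{x'}\ \E\Big[\one_{H(X)\succ\sigma^2I}\prod_{s>t}g_s^{r/4}(X_s)\ \Big|\ X_{0:t+1}=x'\Big],
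\end{equation}
where the supremum is over the $\epsilon$-pseudo-orbits $x'=x'_{0:t+1}$ with $x'_{0:t}\in B$.

\emph{Step 3: comparison inside a bin.} Fix such an $x'$, and any other $x_{0:t}\in B$. Let $\tilde X$ be the perturbed chain, modified so that the defect between times $t+1$ and $t+2$ is uniform in the ball of radius $4b^2\epsilon$. Condition it on $\tilde X_{0:t+1}=x_{0:t+1}$, where $x_{t+1}$ is any possible successor of $x_t$. Then
$$|x_{t+1}-x'_{t+1}|\leq(b+2)\epsilon\leq3b\epsilon.$$
This has three consequences.

First, $g_{t+1}^{r/4}(x'_{t+1})\leq g_{t+1}^{r/2}(x_{t+1})$.

Second, the ball of radius $\epsilon$ around $f_{t+1}(x'_{t+1})$ is contained in the ball of radius $4b^2\epsilon$ around $f_{t+1}(x_{t+1})$. So the conditional law of $X_{t+2:T}$ in \eqref{eq:cB} is at most $(4b^2)^d$ times the conditional law of $\tilde X_{t+2:T}$.

Third, complete $x_{0:t+1}$ and $x'$ with the same points at times $t+2,\ldots,T$. In the two matrices $H-\sigma^2I$, eliminate the blocks $0,\ldots,t-1$, which form positive definite submatrices. The two Schur complements differ only in
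\begin{itemize}
\item the block $(t,t)$, which is $\Sigma_t$, by at most $\epsilon$;
\item the blocks $(t+1,t)$ and $(t,t+1)$, by at most $3b^2\epsilon$;
\item the block $(t+1,t+1)$, by at most $6b^3\epsilon$.
\end{itemize}
Their difference has norm at most $10b^3\epsilon\leq1/(10N^2)$. Hence, if the completion of $x'$ satisfies $H\succ\sigma^2I$, then the completion of $x_{0:t+1}$ satisfies $H\succ(\sigma^2-1/(10N^2))I$. Since $9/16-1/10>4/9$, its condition number is at most $3N/2$.

For $t=T-1$ there is no later step, only the block $(t,t)$ is present, and the same conclusions hold. Combining the three facts and averaging over $x_{t+1}$, we obtain
$$c_B\leq e(4b^2)^d\,\E\Big[\one_{\kappa(\tilde X)\leq3N/2}\prod_{s>t}g_s^{r/2}(\tilde X_s)\ \Big|\ \tilde X_{0:t}=x_{0:t}\Big]\qquad\text{for every }x_{0:t}\in B.$$
We multiply by $W_t$ and integrate:
\begin{equation}\label{eq:Qt}
Q_t\leq e(4b^2)^d\,\E\Big[\one_{\kappa(\tilde X)\leq3N/2}\prod_{s=0}^Tg_s^{r/2}(\tilde X_s)\Big].
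\end{equation}
The same argument applies to $t=-1$, with $c_B=\sup_Bh_0$. In that case one compares two points $x_0,x'_0$ of an initial cell, and only the block $(0,0)$ differs.

\emph{Step 4: back to the deterministic dynamics.} Apply Proposition~\ref{propo:size} to $\tilde X$, with $3N/2$ and $4b^2\epsilon$ in place of $N$ and $\epsilon$. Then $\eta=0.72\,r$. On the event $\{\kappa(\tilde X)\leq3N/2\}$, we get $J(\tilde X)\geq1/e$, $\kappa(\Sh\tilde X)\leq2N$ and $|\Sh\tilde X-\tilde X|_\infty<r/2$. By \eqref{eq:Qt} and Theorem~\ref{th:unbiased},
$$Q_t\leq e^2(4b^2)^d\,\E\Big[J(\tilde X)\one_{\kappa(\Sh\tilde X)\leq2N}\prod_sg^r_s\big((\Sh\tilde X)_s\big)\Big]=e^2(4b^2)^dp_{N,r}.$$
Theorem~\ref{th:unbiased} also gives $\E[G(X)]=p_N\leq p_{N,r}$. If $p_{N,r}=0$, then $\hat p=0$ almost surely. Otherwise, Lemma~\ref{lem:mart} with $\Delta=\delta p_{N,r}$ bounds the failure probability by $2e^2(4b^2)^d(T+1)/(n\delta^2)$. We take the smallest $n$ for which this is at most $1/4$. The cost is at most $n(T+1)$ times the number of bins, which gives the announced bound. \qed

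\pf{Proposition \ref{propo:lower}}
Write a point as $(z,v)\in\TT^{d-1}\times\TT$, and let $\varrho=2^{-(T-1)/2}$. Let $\beta:\R^{d-1}\to[0,1]$ be smooth, supported in the unit ball, and equal to $1$ on the ball of radius $1/2$. Given $z_*$, define
$$f_0(z,v)=(z,0),\qquad f_1(z,v)=\Big(z,\,v+\varrho^2\beta\Big(\frac{z-z_*}{\varrho}\Big)\Big),\qquad f_t(z,v)=(z,2v)\quad\text{for }t\geq2.$$
Consider also the dynamics without bump, in which $f_1$ is the identity. All these maps have bounded first and second derivatives. By \eqref{eq:young} with $P_t=I$, all orbits satisfy $\kappa\leq C2^T$. Let $F$ be the indicator of $\{v_T\in[1/4,3/4]\}$.

Without bump, $v_T=0$ and $p_{N,r}=0$. The algorithm must then return $0$ with probability at least $3/4$. With the bump, $v_T=\beta((z-z_*)/\varrho)/2$, so $p$ and $p_{N,r}$ are both of order $\varrho^{d-1}$. For small $\delta$, the algorithm must then return a nonzero value with probability at least $3/4$.

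There are $m\geq c\varrho^{-(d-1)}$ choices of $z_*$ for which the bumps have disjoint supports. If one of them is chosen at random, $k$ evaluations meet its support with probability at most $k/m$. Thus $k\geq m/2$, which is of order $N^{(d-1)/2}$. \qed

\subsection{The weights under uniform conditioning}

In this subsection and the next one, $C$, $c$ and $\theta<1$ depend only on $d$, $b$ and $N$. We write $A\asymp B$ if $cB\leq A\leq CB$.

\begin{lemme}\label{lem:decay}
Let $L$ be defined by matrices with $\|A_t\|\leq b$, on any time interval, and assume $\|L^+\|\leq2N$. Then the $(s,t)$ blocks of $H^{-1}$, $L^+$ and $\Pi$ have norm at most $C\theta^{|s-t|}$. Moreover, $|z|_1\leq C|z|_\infty$ for every $z\in\ker L$.
\end{lemme}

\pf{Lemma \ref{lem:decay}}
The first claim is classical \cite{DMS}. With $\alpha=(1+b)^{-2}$, we have $H^{-1}=\alpha\sum_k(I-\alpha H)^k$ and $\|I-\alpha H\|\leq1-\alpha/(4N^2)$. The $(s,t)$ block of the $k$-th term vanishes for $k<|s-t|$. The bounds on $L^+$ and $\Pi$ follow.

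Let $\pi_s$ be the Hilbert--Schmidt norm of the $s$-th block row of $\Pi$. Since $\Pi$ is an orthogonal projection of rank $d$,
$$\sum_s\pi_s^2=d,\qquad\pi_s^2=\sum_t\|\Pi_{s,t}\|_{HS}^2,\qquad\|\Pi_{s,t}\|_{HS}\leq\pi_s\pi_t.$$
Let $m_s\geq0$ be the smallest integer such that $\sum_{|t-s|\leq m_s}\pi_t^2>1/2$. Splitting the second sum at $|t-s|=m_s$ gives $\pi_s^2\leq\pi_s^2/2+C\theta^{2m_s}$, so $\pi_s\leq C\theta^{m_s}$. Summing the inequality which defines $m_s$, we see that at most $2d(2m+1)$ indices satisfy $m_s\leq m$. Hence $\sum_s\pi_s\leq C$.

If $z=\Pi z$, then $|z_s|\leq\pi_s|z|_2$, so $|z|_1\leq C|z|_2$. Since $|z|_2^2\leq|z|_1|z|_\infty$, we conclude that $|z|_1\leq C^2|z|_\infty$. \qed

\begin{lemme}\label{lem:mult}
Under Assumption~\ref{hyp:unif}, the following holds on every time interval $[i,k]$.
\begin{enumerate}[(i)]
\item If two orbits satisfy $|y-y'|_\infty\leq c$, then $|y-y'|_1\leq C$ and $D(y)\asymp D(y')$.
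\item If $x$ is a pseudo-orbit with defects $|u|_\infty\leq c$, then $\kappa(x)\leq2N$ and
$$|\Sh x-x|_\infty\leq C|u|_\infty,\qquad|\log J(x)|\leq C|u|_1,\qquad J(x)\asymp\frac{D(x)}{D(\Sh x)}.$$
\item For such an $x$ and $i\leq j\leq k$, we have $J(x_{i:k})\asymp J(x_{i:j})J(x_{j:k})$.
\end{enumerate}
\end{lemme}

\pf{Lemma \ref{lem:mult}}
(i) The difference $z=y-y'$ satisfies $z_{t+1}=\bar A_tz_t$, where $\bar A_t=\int_0^1Df_t(y'_t+sz_t)\,ds$. The operator defined by these matrices is within $bc$ of $L(y')$. For small $c$, Lemma~\ref{lem:decay} applies to it and gives $|z|_1\leq C$. By \eqref{eq:lipk}, $\kappa\leq2N$ on the segment from $y'$ to $y$. The first part of Lemma~\ref{lem:div} then bounds $|\log D(y)-\log D(y')|$.

(ii) Follow the flow backwards from the orbit $\Sh x$. As long as $\kappa\leq2N$, Lemma~\ref{lem:decay} gives
$$|Z_u|_\infty+|H^{-1}u|_\infty\leq C|u|_\infty,\qquad|Z_u|_1\leq C|u|_1.$$
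For small $c$, \eqref{eq:lipk} shows that $\kappa$ never reaches $2N$. The estimates on $J$ follow by integrating the formula of Lemma~\ref{lem:div}.

(iii) The matrix $H(x_{i:k})$ differs from $H(x_{i:j})\oplus H(x_{j:k})$ only in two off-diagonal blocks, so the difference has rank at most $2d$. Both matrices have their spectrum in $[(2N)^{-2},(1+b)^2]$. Therefore
$$D(x_{i:k})\asymp D(x_{i:j})D(x_{j:k}).$$
The same holds for the orbit $y=\Sh x_{i:k}$. By (ii), the orbits $y_{i:j}$ and $\Sh x_{i:j}$ are both close to $x_{i:j}$. After decreasing $c$, (i) gives $D(y_{i:j})\asymp D(\Sh x_{i:j})$, and similarly on $[j,k]$. We conclude with the last estimate of (ii). \qed

\subsection{Uniformly conditioned dynamics}

\pf{Theorem \ref{th:uniform}}
(i) Condition on $X_{0:t+1}=x_{0:t+1}$, and set $y=\Sh x_{0:t}$. Suppose first that $t+2\leq T$. By Lemma~\ref{lem:mult}, the orbits $\Sh X$, $y$ and $\Sh X_{t+2:T}$ are within $C\epsilon$ of $X$ on their respective time intervals. If $\epsilon\leq cr$, it follows that
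$$F(\Sh X)\leq F_t(y,\Sh X_{t+2:T}).$$
The same lemma gives $J(X)\leq CJ(x_{0:t})J(X_{t+2:T})$. The conditional law of $X_{t+2}$ has a density bounded by $C\epsilon^{-d}$. We can therefore replace it with the uniform law, and apply Theorem~\ref{th:unbiased} on the interval $[t+2,T]$:
$$h_{t+1}(x_{0:t+1})\leq C\epsilon^{-d}J(x_{0:t})\int F_t(y,w)\,dw_{t+2}\leq C\epsilon^{-d}W_t(x_{0:t}).$$
For $t=T-1$ the same bound is immediate, since $F(\Sh X)\leq q_{T-1}(y)$ and $J(X)\leq CJ(x_{0:T-1})$. So \eqref{eq:dom} holds with $c_B=C\epsilon^{-d}$. Theorem~\ref{th:unbiased} on $[0,t]$ gives $Q_t=C\epsilon^{-d}\E[V_t(Y_{0:t})]$.

For $t=0$, the argument is unchanged if $y=x_0$ is replaced with any point of the same initial cell. Hence $\sup_Bh_0\leq C\epsilon^{-d}\inf_BV_0$, and $Q_{-1}\leq C\epsilon^{-d}\E[V_0(Y_0)]$. It remains to apply Lemma~\ref{lem:mart} with $\Delta=\delta p$.

(ii) Let $\bar F(y)$ be the supremum of $F$ over the orbits within $Cr$ of $y$, so that $\bar p=\E[\bar F(Y)]$. For $t=T-1$ we have $q_t\leq\bar F$.

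Let now $t+2\leq T$, and write $w_{t+2}=y_{t+2}+v$. Then $F_t(y,w)=0$ unless $|v|<(b^2+1)r$. For such a $v$, let $x$ be the pseudo-orbit which follows $y$ up to time $t+1$, and $w$ afterwards. Its only nonzero defect is $v$. Every orbit $z$ in the definition of $F_t(y,w)$ stays within $br$ of $x$. By Lemma~\ref{lem:mult}(ii), it stays within $Cr$ of $\Sh x$, and $J(x)\geq c$. Thus
$$F_t(y,w)\leq CJ(x)\bar F(\Sh x).$$
For fixed $v$, \eqref{eq:change} shows that the integral of the right-hand side over $y_0$ is $C\bar p$. Integrating over $v$ concludes the proof. \qed

\subsection{Anosov maps}

Constants now depend on the data of the problem and on $r$, but not on $T$. We use the following classical facts \cite{Bo,BR,KH}. Let $\Lambda$ be a topologically mixing basic set, possibly $\TT^d$, and let $\psi$ be Lipschitz. Let $\Pre$ and $\mu$ be the pressure and the equilibrium state of $\psi-\log J^u$ on $\Lambda$. Denote by $B_t(x,r)$ the set of initial conditions whose orbit stays $r$-close to that of $x$ up to time $t$. For each small $r$, uniformly in $x\in\Lambda$ and $t\geq0$,
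$$\vol B_t(x,r)\asymp e^{-S_t\log J^u(x)},\qquad\mu(B_t(x,r))\asymp e^{S_t(\psi-\log J^u)(x)-t\Pre}.$$
These are the volume lemma and the Gibbs property. By Lemma~\ref{lem:mult}(i), $S_t\psi$ varies by a bounded amount on $B_t(x,r)$.

For a Borel set $E\subset\Lambda$, let $E'=\bigcup_{x\in E}B_t(x,r)$. Take a maximal subset of $E$ whose orbits are $r$-separated up to time $t$. The corresponding sets $B_t(x,2r)$ cover $E'$, and the sets $B_t(x,r/2)$ are disjoint and contained in $E'$. Therefore
\begin{equation}\label{eq:gibbs}
c\,\mu(E)\leq e^{-t\Pre}\int_{E'}e^{S_t\psi}\leq C\mu(E').
\end{equation}

\pf{Corollary \ref{cor:anosov}}
In both cases we show that $\log(1/p)\asymp T$, and we find constants $\alpha_t>0$ such that $q_t\leq\alpha_tV_t$ and $\sum_t\alpha_t\E[V_t]\leq CTp$. Since these constants do not affect the algorithm, Theorem~\ref{th:uniform}(i) then gives the result.

(a) Take $\Lambda=\TT^d$ and $\psi=\vartheta\varphi$. The Berry--Esseen theorem for equilibrium states \cite{CP} states that, under $\mu$, the distribution function of $(S_m\varphi-am)/\sqrt m$ is uniformly within $C/\sqrt m$ of that of a nondegenerate centered Gaussian law. We use two consequences.

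First, the $\mu$-probability that $S_m\varphi$ lies in an interval of given length is at most $C/\sqrt{m+1}$. Applying \eqref{eq:gibbs} to the sets $\{\lambda+k\leq S_m\varphi<\lambda+k+1\}$ and summing over $k\geq0$, we get, for every real $\lambda$,
\begin{equation}\label{eq:tail}
\vol\{S_m\varphi\geq\lambda\}\leq\frac{C}{\sqrt{m+1}}\,e^{m\Pre-\vartheta\lambda}.
\end{equation}

Second, for a large fixed $R$ and all large $T$, the set $E=\{R\leq S_T\varphi-aT\leq2R\}$ satisfies $\mu(E)\geq T^{-1/2}$ and $E'\subset\{0\leq S_T\varphi-aT\leq3R\}$. With \eqref{eq:gibbs} and \eqref{eq:tail}, this gives
$$p\asymp T^{-1/2}e^{T(\Pre-\vartheta a)}.$$
The pressure is a strictly convex function of $\vartheta$, which vanishes at $0$ and has derivative $a$ at $\vartheta$. Hence $\Pre<\vartheta a$, and $\log(1/p)\asymp T$.

If $F_t(y,w)>0$, Lemma~\ref{lem:mult}(i) gives $S_t\varphi(y)+S_{T-t-2}\varphi(w)\geq aT-C$. By \eqref{eq:tail},
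$$q_t\leq\alpha_tV_t,\qquad\alpha_t=\frac{C}{\sqrt{T-t}}\,e^{(T-t)\Pre-\vartheta aT}.$$
This also holds for $t=T-1$, where the term involving $w$ is absent. Finally $\E[V_t]\leq Ce^{t\Pre}$ by \eqref{eq:gibbs}. Thus $\sum_t\alpha_t\E[V_t]\leq C\sqrt T\,e^{T(\Pre-\vartheta a)}\leq CTp$.

(b) Take $\psi=0$. Then $\Pre<0$, because $\Lambda$ is not an attractor \cite{BR}. Let $U'$ be the $r$-neighborhood of $U$. By compactness, for small $r$, the largest invariant set in $\overline{U'}$ is still $\Lambda$. We claim that, for both $U$ and $U'$, the volume of the initial conditions whose orbit stays in the set up to time $t$ is of order $e^{t\Pre}$.

The lower bound is \eqref{eq:gibbs} with $E=\Lambda$. For the upper bound, use compactness and the shadowing lemma on $\Lambda$. They give an integer $m$ such that, for $t\geq2m$, any such orbit satisfies $y_m\in B_{t-2m}(x,r)$ for some $x\in\Lambda$. We apply \eqref{eq:gibbs} again, and note that $f^m$ distorts volumes by a bounded factor.

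In particular $p\asymp e^{T\Pre}$. If $F_t(y,w)>0$, then both $y$ and $w$ stay in $U'$. Hence $q_t\leq\alpha_tV_t$ with $\alpha_t=Ce^{(T-t)\Pre}$, and $\alpha_t\E[V_t]\leq Cp$ for every $t$. \qed

\end{document}
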